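\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aper}{\mathcal{A}_{\mathrm{per}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} (#2)\ }

\begin{document}

\title[A short proof of crystallinity]{A short proof of crystallinity for periodic lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ising system, homogenization, crystallinity, Wulff shape, spanning forest.}
\subjclass[2010]{35B27, 49J45, 82B20.}

\begin{abstract}
Chambolle and Kreutz proved that the Wulff shape of a periodic ferromagnetic
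Ising system of finite range is a polytope with at most $3^N$ vertices, where
$N$ is the number of interactions per period. We give a short and
self-contained proof. Two averaging identities yield the finite cell formula
directly, in every direction. The cell problem is then solved on a spanning
forest, without duality. The same argument shows that, for fixed dimension and
range, the number of vertices is polynomially bounded in the number of sites
per period.
\end{abstract}

\maketitle

\section{Introduction}

Ferromagnetic spin systems are a basic model for the way in which a surface
tension arises from microscopic interactions. On a periodic discrete set
$\cL\subset\R^d$ one considers the energy
\[
\sum_{i,j\in\cL}c_{i,j}\,(u(i)-u(j))^+\,,\qquad u\colon\cL\to\{0,1\}\,,
\]
with periodic coefficients $c_{i,j}\geq0$. At large scales it behaves like an
anisotropic perimeter, see \cite{ACR,BP,CL}. The density $\varphi(\nu)$ of this
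perimeter is the least energy per unit area of an interface with normal $\nu$
that crosses a large cube.

Chambolle and Kreutz \cite[Theorem 2.7]{CK} showed that $\varphi$ is crystalline
when the interactions have finite range, and they bounded the number of vertices
of its Wulff shape. An earlier crystallinity result is contained in the thesis
\cite{K}. The theorem is used in \cite{BC}, and the finite cell formula behind it
is used in \cite{CKL} to compute the Wulff shapes of the FCC and HCP lattices.
Most of the work in \cite{CK} goes into this formula. It is reached through a
chain of intermediate asymptotic problems, with affine or periodic data on
rotated or coordinate cubes. Comparing these problems requires continuity
estimates, a reduction to rational normals, and tiling constructions.
Crystallinity is then obtained by convex duality.

The purpose of this note is to give a direct proof, which rests on three
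observations.
\begin{itemize}
\item[(a)] If a spin configuration is multiplied by a cut-off and summed over all
periods, the result is a competitor for the finite cell problem. This gives the
lower bound for $\varphi$.
\item[(b)] If a competitor for the finite cell problem is cut at a level that
moves together with the cube, the mean energy of the cut is a sum of volumes of
boxes. This gives the upper bound.
\item[(c)] The finite cell problem has a solution whose increments vanish along a
spanning forest of the quotient graph. Thus $\varphi$ is both convex and the
minimum of finitely many explicit piecewise linear functions.
\end{itemize}
In (a) and (b) the normal is arbitrary, and no intermediate problem, calibration,
or $\Gamma$-convergence result is needed. No statement of \cite{CK} is used.

These observations have the following antecedents. The cell formula itself is due
to \cite{CK}. Averaging over translates, as in (a), is the classical way of
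reducing convex homogenization to one cell \cite{M}, and it serves in \cite{CK}
to compare different periods. Here it is applied to the interface problem itself.
The use of level sets of a corrector, as in (b), goes back to Chambolle and
Thouroude \cite{CT}, see also \cite{CGN,DNVV}. Spanning tree solutions, as in
(c), are standard in network optimization \cite[Chapter 11]{AMO}. The polynomial
vertex bound, which we have not found stated for Wulff shapes, follows the
counting method of \cite{OR,ORo}. Polyhedrality results for the related problems
of length and transport on graphs can be found in \cite{BB,PQ}.

Section~\ref{sec:setting} fixes the setting and states the results.
Section~\ref{sec:cell} contains (a) and (b), and Section~\ref{sec:crystal}
contains (c).

\section{Setting and main result}\label{sec:setting}

\subsection{Notation}
We write $t^+=\max\{t,0\}$, and $\chi_A$ and $|A|$ stand for the characteristic
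function and the Lebesgue measure of a set $A$. Let
$Q_\rho=[-\rho/2,\rho/2)^d$. For $\nu\in\mathbb{S}^{d-1}$, the cube $Q^\nu_\rho$
is the image of $Q_\rho$ under a fixed orthogonal map that sends the last
coordinate vector to $\nu$, and $u_\nu$ is the characteristic function of
$\{x\colon\langle\nu,x\rangle\geq0\}$.

\subsection{The energies and their homogenized density}
Fix $T\in\mathbb{N}$ and put $\Lambda=T\Z^d$. Let $\cL\subset\R^d$ be a non-empty
set whose points have mutual distances bounded below by a positive constant, and
such that $\cL+z=\cL$ for all $z\in\Lambda$. As in \cite{CK}, we consider the
following hypotheses on the coefficients $c_{i,j}\in[0,+\infty)$, $i,j\in\cL$.
\begin{itemize}
\item[(H1)] $c_{i+z,j+z}=c_{i,j}$ for all $i,j\in\cL$ and $z\in\Lambda$.
\item[(H2)] $\sum_{j\in\cL}c_{i,j}|i-j|<+\infty$ for all $i\in\cL$.
\item[(H3)] There is $R>1$ such that $c_{i,j}=0$ whenever $|i-j|\geq R$.
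\end{itemize}
Clearly (H3) implies (H2). No symmetry, connectedness, or coercivity is assumed.
For $u\colon\cL\to\R$ and $A\subset\R^d$ let
\[
E(u,A)=\sum_{i\in\cL\cap A}\sum_{j\in\cL}c_{i,j}(u(i)-u(j))^+\,.
\]

\begin{definition}
Given $\nu\in\mathbb{S}^{d-1}$, $S>0$, and $\delta\in(0,1/2)$, call
$u\colon\cL\to\{0,1\}$ \emph{admissible} if $u=u_\nu$ on
$\cL\setminus Q^\nu_{(1-\delta)S}$, and set
\[
m_{S,\delta}(\nu)=S^{1-d}\inf\{E(u,Q^\nu_S)\colon u\text{ admissible}\}\,.
\]
The \emph{homogenized surface energy density} is the positively $1$-homogeneous
function $\varphi$ with
\begin{equation}\label{eq:phi}
\varphi(\nu)=\lim_{\delta\to0}\lim_{S\to+\infty}m_{S,\delta}(\nu)\,,
\qquad\nu\in\mathbb{S}^{d-1}\,.
\end{equation}
It is called \emph{crystalline} if its Wulff shape
\[
W_\varphi=\{\zeta\in\R^d\colon\langle\zeta,\nu\rangle\leq\varphi(\nu)
\text{ for all }\nu\in\mathbb{S}^{d-1}\}
\]
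is a polytope.
\end{definition}

The inner limit in \eqref{eq:phi} may be read as a lower or an upper limit.
Proposition~\ref{prop:cell} shows that the choice does not affect $\varphi$.

Let
\[
V=\cL\cap Q_T\,,\qquad\cE=\{(i,j)\in V\times\cL\colon c_{i,j}\neq0\}\,,
\qquad n=\#V\,,\qquad N=\#\cE\,.
\]
For $e=(i,j)\in\cE$ we write $c_e=c_{i,j}$ and $\xi_e=i-j$. The pairs
$(i+z,j+z)$, $z\in\Lambda$, are the \emph{bonds of class $e$}. By (H1),
\begin{equation}\label{eq:classes}
E(u,A)=\sum_{e=(i,j)\in\cE}c_e\sum_{z\in\Lambda}
\chi_A(i+z)\,(u(i+z)-u(j+z))^+\,.
\end{equation}

\subsection{The results}
Let $\Aper$ be the space of $\Lambda$-periodic functions $v\colon\cL\to\R$. For
$\nu\in\R^d$, $v\in\Aper$, and $e=(i,j)\in\cE$, define
\[
t_e(\nu,v)=v(i)-v(j)+\langle\nu,\xi_e\rangle\,,\qquad
G(\nu,v)=\frac1{T^d}\sum_{e\in\cE}c_e\,t_e(\nu,v)^+\,,
\]
so that $G(\nu,v)=T^{-d}E(\langle\nu,\cdot\rangle+v,Q_T)$. Finally, set
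\[
g(\nu)=\inf_{v\in\Aper}G(\nu,v)\,.
\]
Under (H2), the function $G$ is finite, non-negative, convex, and positively
$1$-homogeneous in $(\nu,v)$. Hence $g$ has the same properties in $\nu$, and in
particular it is continuous.

The first statement is the cell formula \cite[Proposition 2.6]{CK}.

\begin{proposition}\label{prop:cell}
Assume {\rm(H1)} and {\rm(H2)}. For every $\nu\in\mathbb{S}^{d-1}$,
\[
\lim_{\delta\to0}\liminf_{S\to+\infty}m_{S,\delta}(\nu)
=\lim_{\delta\to0}\limsup_{S\to+\infty}m_{S,\delta}(\nu)=g(\nu)\,.
\]
Thus $\varphi=g$.
\end{proposition}

The second is \cite[Theorem 2.7]{CK}, with one additional bound.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)} and {\rm(H3)}. Then $\varphi$ is crystalline, and $W_\varphi$
has at most $3^N$ extreme points. Their number is also at most
$2(1+2nR/T)^{d(d-1)}$.
\end{theorem}

For $\cL=\Z^2$, for example, the second bound is $2(1+2RT)^2$, whereas $N=4T^2$
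already for nearest neighbor interactions.

\section{Proof of Proposition \ref{prop:cell}}\label{sec:cell}

\begin{proof}
Fix $\nu\in\mathbb{S}^{d-1}$ and $\delta\in(0,1/2)$. It suffices to show that
\begin{align}
\liminf_{S\to+\infty}m_{S,\delta}(\nu)&\geq(1-\delta)^{d-1}g(\nu)\,,
\label{eq:lower}\\
\limsup_{S\to+\infty}m_{S,\delta}(\nu)&\leq G(\nu,v)+C_v\,\delta
\quad\text{for all }v\in\Aper\,,\label{eq:upper}
\end{align}
with $C_v$ independent of $\delta$. Steps 1 and 2 do this when $\cE$ is finite,
which is all that Theorem~\ref{thm:main} requires. Step 3 covers infinite $\cE$.

\step{1}{Lower bound}
Choose $\eta\in C_c^\infty(\R^d)$ with
$\chi_{Q^\nu_{1-\delta/2}}\leq\eta\leq\chi_{Q^\nu_1}$, and put
\[
\eta_S(x)=\eta(x/S)\,,\qquad
\theta=\int_{\nu^\perp}\eta\,\mathrm{d}\mathcal{H}^{d-1}\geq(1-\delta)^{d-1}\,.
\]
Given an admissible $u$, define $w\in\Aper$ by
$w(x)=\sum_{z\in\Lambda}\eta_S(x+z)u(x+z)$. For $e=(i,j)\in\cE$ we have the
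identity
\begin{equation}\label{eq:periodize}
\sum_{z\in\Lambda}\eta_S(i+z)\big(u(i+z)-u(j+z)\big)=w(i)-w(j)+b_e(u,S)\,,
\end{equation}
where
\[
b_e(u,S)=\sum_{z\in\Lambda}\big(\eta_S(j+z)-\eta_S(i+z)\big)u(j+z)\,.
\]
If $\delta S\geq4|\xi_e|$, then $b_e(u,S)=b_e(u_\nu,S)$. Indeed,
$u(j+z)\neq u_\nu(j+z)$ forces $j+z\in Q^\nu_{(1-\delta)S}$, and then
$\eta_S(j+z)=\eta_S(i+z)=1$. The sum defining $b_e$ has $O(S^d)$ non-zero terms,
so Taylor's formula gives
\[
S^{1-d}b_e(u_\nu,S)=-\frac1{S^d}\sum_{z\in\Lambda}
\Big\langle\nabla\eta\Big(\frac{j+z}S\Big),\xi_e\Big\rangle\,
u_\nu\Big(\frac{j+z}S\Big)+O(S^{-1})\,.
\]
This is a Riemann sum of mesh $T/S$. As $S\to+\infty$ it converges to
\[
-\frac1{T^d}\int_{\{\langle\nu,x\rangle>0\}}
\langle\nabla\eta,\xi_e\rangle\,\mathrm{d}x
=\frac{\theta}{T^d}\langle\nu,\xi_e\rangle\,,
\]
where we used the divergence theorem. Therefore
\[
r_e(S):=\sup_{u\text{ admissible}}
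\Big|S^{1-d}b_e(u,S)-\frac\theta{T^d}\langle\nu,\xi_e\rangle\Big|
\longrightarrow0\,.
\]
Now use \eqref{eq:classes}, the bound $0\leq\eta_S\leq\chi_{Q^\nu_S}$, the
subadditivity of $t\mapsto t^+$, and \eqref{eq:periodize}. With
$v=\theta^{-1}T^dS^{1-d}w\in\Aper$ we get
\begin{align*}
S^{1-d}E(u,Q^\nu_S)
&\geq S^{1-d}\sum_{e=(i,j)\in\cE}c_e\big(w(i)-w(j)+b_e(u,S)\big)^+\\
&\geq\theta\,G(\nu,v)-\sum_{e\in\cE}c_er_e(S)
\geq\theta\,g(\nu)-\sum_{e\in\cE}c_er_e(S)\,.
\end{align*}
The right-hand side does not depend on $u$, and \eqref{eq:lower} follows.

\step{2}{Upper bound}
Let $v\in\Aper$ and $U=\langle\nu,\cdot\rangle+v$. For $y\in Q_T$ put
$u_y=\chi_{\{U>\langle\nu,y\rangle\}}$. Since
$U(\cdot+z)=U+\langle\nu,z\rangle$ for $z\in\Lambda$, the bond $(i+z,j+z)$ of
class $e=(i,j)$ contributes to $E(u_y,Q^\nu_S+y)$ exactly when $y-z$ lies in the
box
\[
B_e=\{x\in i-Q^\nu_S\colon U(j)\leq\langle\nu,x\rangle<U(i)\}\,,
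\]
and it then contributes $c_e$. We have $|B_e|\leq S^{d-1}(U(i)-U(j))^+$, and the
sets $Q_T-z$, $z\in\Lambda$, tile $\R^d$. Hence
\[
\frac1{T^d}\int_{Q_T}E(u_y,Q^\nu_S+y)\,\mathrm{d}y
=\frac1{T^d}\sum_{e\in\cE}c_e|B_e|\leq S^{d-1}G(\nu,v)\,.
\]
Choose $y\in Q_T$ with $E(u_y,Q^\nu_S+y)\leq S^{d-1}G(\nu,v)$. Let $u$ be the
admissible function that equals $u_y$ in $Q^\nu_{(1-\delta)S}$. If $k_e(S)$ is
the number of bonds of class $e$ that contribute to $E(u,Q^\nu_S)$ but not to
$E(u_y,Q^\nu_S+y)$, then
\begin{equation}\label{eq:paste}
m_{S,\delta}(\nu)\leq G(\nu,v)+\sum_{e\in\cE}c_e\,S^{1-d}k_e(S)\,.
\end{equation}
Consider such a bond $(x,x')$, and let $h=\max|v|+\sqrt d\,T$. Outside the slab
$\{|\langle\nu,\cdot\rangle|\leq h\}$ we have $u=u_y=u_\nu$. Since $u(x)=1$ and
$u(x')=0$, it follows that
\begin{equation}\label{eq:slab}
x\in Q^\nu_S\,,\qquad|\langle\nu,x\rangle|\leq h+|\xi_e|\,.
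\end{equation}
If $\delta S\geq2|\xi_e|+\sqrt d\,T$, then moreover
$x\notin Q^\nu_{(1-2\delta)S}$. Otherwise $x$ would lie in $Q^\nu_S+y$ and both
$x$ and $x'$ in $Q^\nu_{(1-\delta)S}$, so the bond would contribute to both
energies. The number of points that a translate of $\Lambda$ has in a set is at
most $T^{-d}$ times the volume of the $\sqrt d\,T$-neighborhood of that set.
Consequently,
\[
\limsup_{S\to+\infty}S^{1-d}k_e(S)
\leq\frac2{T^d}\big(h+|\xi_e|+\sqrt d\,T\big)\big(1-(1-2\delta)^{d-1}\big)
\leq C(1+|\xi_e|)\,\delta\,,
\]
with $C$ depending only on $d$, $T$, and $h$. Together with \eqref{eq:paste},
this proves \eqref{eq:upper}.

\step{3}{Infinite range}
We only have to justify the passage to the limit in the sums
$\sum_ec_er_e(S)$ and $\sum_ec_eS^{1-d}k_e(S)$. Let $S\geq T$. The sum $b_e(u,S)$
has at most $CS^d$ non-zero terms, each of size at most
$\|\nabla\eta\|_\infty|\xi_e|/S$, so $r_e(S)\leq C|\xi_e|$. By \eqref{eq:slab},
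$S^{1-d}k_e(S)\leq C(1+|\xi_e|)$. These constants do not depend on $e$ or $S$.
By (H2) and the discreteness of $\cL$ we have $\sum_ec_e(1+|\xi_e|)<+\infty$.
Thus dominated convergence applies to the first sum, and the reverse Fatou lemma
to the second.
\end{proof}

\section{Crystallinity}\label{sec:crystal}

From now on (H1) and (H3) hold, so $\cE$ is finite. We regard $\cE$ as the edge
set of a multigraph on $V$, in which $(i,j)$ goes from $i$ to the representative
of $j$ modulo $\Lambda$. Loops are allowed, and periodic functions are identified
with functions on $V$. Components, trees, and cycles are understood without
regard to orientation. A \emph{spanning forest} is a set $F\subset\cE$ consisting
of one spanning tree for each component.

If $F$ is a spanning forest and $e\notin F$, then $F\cup\{e\}$ contains exactly
one cycle. Run through it in the direction of $e$, and set
\[
\gamma_{F,e}=\sum_{f\text{ in the cycle}}\pm\,\xi_f\,,
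\]
with the sign $+$ for the edges traversed forwards and $-$ for the others.

\begin{lemma}\label{lem:forest}
For every $\nu\in\R^d$,
\[
g(\nu)=\min_{F\text{ spanning forest}}g_F(\nu)\,,\qquad\text{where}\quad
g_F(\nu)=\frac1{T^d}\sum_{e\in\cE\setminus F}c_e\langle\nu,\gamma_{F,e}\rangle^+\,.
\]
\end{lemma}

\begin{proof}
Call an edge $e$ \emph{flat} for $v\in\Aper$ if $t_e(\nu,v)=0$.

\step{1}{Proof of `$\leq$'}
Suppose that all edges of a spanning forest $F$ are flat for $v$, and let
$e\notin F$. When we add up $\pm t_f(\nu,v)$ along the cycle of $e$, the values
of $v$ cancel, and we are left with
$t_e(\nu,v)=\langle\nu,\gamma_{F,e}\rangle$. Hence $G(\nu,v)=g_F(\nu)$. Such a
$v$ exists for each $F$: prescribe its value at one vertex of each tree, and
solve $t_f(\nu,v)=0$ edge by edge. Thus $g\leq g_F$.

\step{2}{Proof of `$\geq$'}
Let $v\in\Aper$, and suppose that its flat edges contain no spanning forest. Then
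the graph on $V$ formed by the flat edges has a component $X\subset V$ such that
some edge of $\cE$ has exactly one endpoint in $X$. None of the edges with this
property is flat. Replacing $v$ by $v+s\chi_X$ changes their $t_e$ by $\pm s$ and
leaves all other $t_e$ unchanged. The continuous function
$s\mapsto G(\nu,v+s\chi_X)$ is non-negative, and it is affine on each of the
intervals into which $\R$ is divided by the values of $s$ at which one of these
edges becomes flat. It therefore attains its minimum at one of those values. This
increases the number of flat edges without increasing $G$. After at most $N$
repetitions the flat edges contain a spanning forest $F$, and Step~1 gives
$G(\nu,v)\geq g_F(\nu)$ for the original $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:cell}, $\varphi=g$.

\step{1}{Crystallinity}
Remove from $\R^d$ the finitely many hyperplanes $\gamma_{F,e}^\perp$ with
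$\gamma_{F,e}\neq0$, and call the components of the remaining set
\emph{chambers}. Fix a chamber $K$ and $\nu_0\in K$. By Lemma~\ref{lem:forest}
there is a spanning forest $F$ with $g(\nu_0)=g_F(\nu_0)$. The signs of the
numbers $\langle\nu,\gamma_{F,e}\rangle$ do not vary in $K$. Hence
$g_F=\langle\zeta_K,\cdot\rangle$ on $K$, where
\begin{equation}\label{eq:vertex}
\zeta_K=\frac1{T^d}\sum_{e\in P}c_e\gamma_{F,e}\,,\qquad
P=\{e\in\cE\setminus F\colon\langle\nu_0,\gamma_{F,e}\rangle>0\}\,.
\end{equation}
The convex function $q=g-\langle\zeta_K,\cdot\rangle$ satisfies $q\leq0$ on $K$
and $q(\nu_0)=0$. Given $\nu\in\R^d$, the point $\nu'=\nu_0-s(\nu-\nu_0)$ lies in
$K$ for small $s>0$, and so
\[
0=(1+s)q(\nu_0)\leq q(\nu')+s\,q(\nu)\leq s\,q(\nu)\,.
\]
Thus $g\geq\langle\zeta_K,\cdot\rangle$ on $\R^d$, with equality on $K$. Since
the union of the chambers is dense and $g$ is continuous,
$g=\max_K\langle\zeta_K,\cdot\rangle$ everywhere. By the separation theorem,
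\[
W_\varphi=\mathrm{conv}\{\zeta_K\colon K\text{ a chamber}\}\,.
\]
This is a polytope, and its extreme points are among the $\zeta_K$.

\step{2}{The bound $3^N$}
By \eqref{eq:vertex}, each $\zeta_K$ is determined by a pair $(F,P)$ of disjoint
subsets of $\cE$. There are $3^N$ such pairs.

\step{3}{The polynomial bound}
Modulo $\Lambda$, the vector $\xi_f$ is the difference of the endpoints of $f$,
and a cycle has at most $n$ edges. Hence $\gamma_{F,e}\in\Lambda$ and
$|\gamma_{F,e}|\leq nR$. The number $M$ of hyperplanes in Step~1 is therefore at
most $(1+2nR/T)^d$. If $M=0$ there is one chamber. If $M\geq1$ we use
Schl\"afli's classical bound: $M$ hyperplanes through the origin cut $\R^d$ into
at most $2\sum_{k=0}^{d-1}\binom{M-1}{k}$ chambers (see \cite[Lemma 2.1]{OR} for
the equivalent statement on zonotopes). This number is at most $2M^{d-1}$, which
concludes the proof.
\end{proof}

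\begin{remark}
The proof also shows that $\varphi$ is linear near every $\nu$ that is not
orthogonal to a non-zero vector of $\Lambda$ of length at most $nR$. For finite
range, this sharpens the differentiability in totally irrational directions
stated in \cite[Proposition 2.9]{CK}.
\end{remark}

\end{document}
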